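\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}

\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[The Dressed Electron-Positron Field]{The Dressed Electron-Positron
  Field at Arbitrary Coupling and Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Self-consistent normal ordering of the electron-positron field with
Coulomb interaction and momentum cutoff $\Lambda$ leads to a nonlinear
equation for a dressed Dirac operator. Lieb and Siedentop solved it for
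small $\alpha\log\Lambda$. Hainzl, Lewin, and Solovej obtained a solution
as the unique energy minimizer for $\alpha<4/\pi$. We remove all
restrictions on the coupling. For every $\alpha$, every $\Lambda$, and
every positive bare mass there is exactly one solution of Dirac form with
nonnegative mass term. It gives the unique minimizer of the energy per
volume, and its vacuum is stable in Hartree-Fock theory. For zero bare
mass, a mass is generated if and only if $\alpha$ exceeds a critical value
$\alpha_c\in(4.27,5.32)$. The cutoff can be removed at fixed physical mass
if and only if $\alpha\leq\alpha_c$, and the renormalized operator then
converges to the free Dirac operator. We find the exact asymptotics of the
wave function and mass renormalizations, including the critical behavior
at $\alpha_c$.
\end{abstract}

\maketitle

\section{Introduction\label{s:intro}}

To write the Dirac field $\Psi$ in terms of electrons and positrons one
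has to split the one-particle space into two orthogonal parts. With an
ultraviolet cutoff $\Lambda$, this space is the subspace $\gH_\Lambda$ of
$L^2(\rz^3)\otimes\cz^4$ consisting of spinors whose Fourier transform
vanishes outside $B:=\{\bp\in\rz^3\,|\,|\bp|<\Lambda\}$. A splitting is
given by two orthogonal projectors with $P_++P_-=1$. Perturbation theory
uses the spectral projectors of the free Dirac operator
$$
D_0=\balpha\cdot\bp+m_0\beta ,
$$
where $m_0\geq0$ is the bare mass.

Lieb and Siedentop \cite{LS} proposed a different choice. Normal ordering
the Coulomb interaction, whose coupling constant is $\alpha>0$, leaves
behind a term quadratic in $\Psi$. They added this term to $D_0$ and
required $P_\pm$ to be the spectral projectors of the sum. The result is
the equation
\begin{equation}\label{eq:scf-x}
  A=D_0+\frac\alpha2\,\frac{(\sgn A)(\bx,\by)}{|\bx-\by|}
\end{equation}
for a translation invariant operator $A$ on $\gH_\Lambda$. Near $\bp=0$
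their solution behaves like $Z^{-1}(\balpha\cdot\bp+m\beta)$. This defines
the wave function renormalization $Z$ and the physical mass $m$.

The main result of \cite{LS} is that, for $m_0>0$ and
$\alpha\arsinh(\Lambda/m_0)/\pi<1/7$, equation \eqref{eq:scf-x} has a
solution which is unique in a certain set of operators close to $D_0$, and
that $m>m_0$. The strongest later result that we know of is due to Hainzl,
Lewin, and Solovej \cite{HLS}. They recognized \eqref{eq:scf-x} as the
Euler-Lagrange equation of the Hartree-Fock energy per unit volume. For
$\alpha<4/\pi$, $m_0>0$, and any $\Lambda$, they proved that this energy
has a unique minimizer and that the corresponding vacuum is stable. Sok
\cite{Sok} gave finer estimates on the solution for small $\alpha$ and
small $\alpha\log\Lambda$.

The number $4/\pi$ comes from Kato's inequality. For the undressed vacuum
without cutoff it is the sharp threshold of stability
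\cite{CIL,BBHS,HRS}. In the related problem of graphene, Hainzl, Lewin, and
Sparber \cite{HLSp} used the dressing to improve the threshold given by
Kato's inequality, but a restriction on the coupling remained.

Our first point is that the dressed vacuum has no such threshold. For
\emph{every} $\alpha$, $\Lambda$, and $m_0>0$, the self-consistent operator
satisfies
\begin{equation}\label{eq:kato-new}
  |A|\geq\frac{\alpha}{2|\bx|}+m_0
\end{equation}
as a form on $\gH_\Lambda$. This yields uniqueness, minimality, and
stability at all couplings (Theorem \ref{th:main} and Corollary
\ref{cor:stab}). For $m_0=0$ there is a sharp transition: chiral symmetry
is broken exactly when $\alpha$ exceeds a number $\alpha_c$ between $4.27$
and $5.32$ (Theorem \ref{th:massless}).

Our second point concerns the limit $\Lambda\to\infty$ at fixed $\alpha$,
where $\alpha\log\Lambda$ is unbounded. To our knowledge the results here
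are new for every $\alpha>0$. We prove that
$$
Z^{-1}=1+\frac{2\alpha}{3\pi}\arsinh\frac\Lambda m+O(\alpha^2Z)
$$
uniformly in $\Lambda$ and $m_0$ (Theorem \ref{th:Z}). The bare mass can be
adjusted to keep $m$ fixed if and only if $\alpha\leq\alpha_c$, and then
$ZA(\bp)\to\balpha\cdot\bp+m\beta$ for every $\bp$ (Corollary
\ref{cor:remove}). The required bare mass is (Theorem \ref{th:mass})
$$
m_0\sim\mathrm{const}\cdot
\begin{cases}
  m\,(\log(\Lambda/m))^{-1/2}&\text{if }\alpha<\alpha_c,\\
  m^3\Lambda^{-2}(\log(\Lambda/m))^{5/2}&\text{if }\alpha=\alpha_c.
\end{cases}
$$

The proof of \eqref{eq:kato-new} reads the $\beta$-component of
\eqref{eq:scf-x} as a linear equation with a positive solution and applies
a ground state representation, as in \cite{FLS}. That positivity of one
component forces a critical point to be a minimizer was shown for
Ginzburg-Landau functionals and harmonic maps by Ignat, Nguyen, Slastikov,
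and Zarnescu \cite{INSZ}; see also Sandier and Shafrir \cite{SS}. Section
\ref{s:dress} adapts this idea. Equations of the type \eqref{eq:scf-x} also
occur as gap equations in Coulomb gauge models of quarks, where chiral
symmetry breaking has long been studied by analytical and numerical means
\cite{Amer,AD,Bicudo}. The chiral angle used in Lemma \ref{lem:exist} is
taken from that literature.

The meaning and the limitations of our results are discussed in Section
\ref{s:interpret}.

\section{The Self-Consistency Equation and its Energy\label{s:eq}}

In momentum space, the compression of $\alpha/(2|\bx|)$ to $\gH_\Lambda$ is
$$
(Kf)(\bp):=\frac{\alpha}{4\pi^2}\int_B\frac{f(\bq)}{|\bp-\bq|^2}\,d\bq .
$$
The operator $K$ is bounded on $L^2(B)$. It is compact from $L^\infty(B)$
to $C(\overline B)$, because translations are continuous in $L^1$. Kato's
inequality $|\bx|^{-1}\leq\frac\pi2|\bp|$ gives
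$K\leq\frac{\pi\alpha}{4}|\bp|$. Equation \eqref{eq:scf-x} reads
\begin{equation}\label{eq:scf}
  A=D_0+K\sgn A .
\end{equation}
By a \emph{solution} we mean a measurable function $A$ on $B$, with values
in the Hermitian $4\times4$ matrices, which satisfies \eqref{eq:scf} with
$\sgn0:=0$. Every solution is continuous on $\overline B$.

Let $u=|\bp|$ and $\omega_\bp=\bp/|\bp|$. We say that $A$ has \emph{Dirac
form} if
$$
A(\bp)=g_1(u)\,\balpha\cdot\omega_\bp+g_0(u)\,\beta
$$
with real functions $g_0,g_1$. We then put
$$
E:=(g_0^2+g_1^2)^{1/2},\qquad s_j:=g_j/E,\qquad
S:=\sgn A=s_1\,\balpha\cdot\omega_\bp+s_0\,\beta ,
$$
with $s_j:=0$ where $E=0$. Throughout, $a:=\alpha/(2\pi)$. After the
angular integration, which is done in \cite{LS}, \eqref{eq:scf} becomes
\begin{align}
  g_0(u)&=m_0+(Ks_0)(u)=m_0+a\int_0^\Lambda k_0(v/u)\,s_0(v)\,dv,
  \label{eq:g0}\\
  \frac{g_1(u)}u&=1+a\int_0^\Lambda k_1(v/u)\,s_1(v)\,\frac{dv}v,
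  \label{eq:g1}
\end{align}
where $k_0(t):=t\log\left|\frac{1+t}{1-t}\right|$ and
$k_1(t):=\frac12(1+t^2)k_0(t)-t^2$. With
$\kappa_n:=\frac1{2n+1}+\frac1{2n+3}$ we have, for $t>1$,
\begin{equation}\label{eq:series}
  \begin{aligned}
    k_0(t)&=\sum_{n\geq0}\frac{2\,t^{-2n}}{2n+1},&\qquad
    k_0(1/t)&=t^{-2}k_0(t),\\
    k_1(t)&=\sum_{n\geq0}\kappa_n\,t^{-2n},&
    k_1(1/t)&=t^{-4}k_1(t).
  \end{aligned}
\end{equation}
Hence $0<k_1<k_0$, $k_0(\infty)=2$, and $k_1(\infty)=4/3$. The remainders
$$
r_0:=k_0-2\cdot1_{(1,\infty)},\qquad r_1:=k_1-\tfrac43\cdot1_{(1,\infty)}
$$
are nonnegative. They are $O(t^2)$ at zero and $O(t^{-2})$ at infinity, and
they have a logarithmic singularity at $t=1$.

We call a solution \emph{massive} if it has Dirac form with $g_0\geq0$ and
$g_0\not\equiv0$. No sign is prescribed for $g_1$. The kernel of $K$ is
bounded below on $B\times B$ by a positive constant. Therefore, by
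\eqref{eq:g0}, the functions $g_0$ and $s_0$ of a massive solution are
bounded away from zero.

For Hermitian matrices let $(V,W):=\frac14\tr VW$ and
$\|W\|:=(W,W)^{1/2}$. On matrices of Dirac form this is the operator norm.
We write $\langle\cdot,\cdot\rangle$ for the $L^2(B)$ scalar product of
scalar or matrix valued functions. Up to the factor $2(2\pi)^{-3}$, the
energy per unit volume \cite{HLS} of the translation invariant state with
density matrix $(1-S')/2$ is
$$
\cT(S'):=-\langle D_0,S'\rangle-\tfrac12\langle S',KS'\rangle .
$$
Minimizers of $\cT$ are always understood among \emph{all} measurable
Hermitian $S'$ with $-1\leq S'(\bp)\leq1$.

Let $A=ES$ be a solution of Dirac form with $E>0$ almost everywhere, and
let $W:=S'-S$. By \eqref{eq:scf},
$\cT(S')-\cT(S)=-\langle ES,W\rangle-\frac12\langle W,KW\rangle$. Since
$\|S\|=1$, we have $-2(S,W)=\|W\|^2+1-\|S'\|^2$. Thus
\begin{equation}\label{eq:expand}
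  \cT(S')-\cT(S)=\frac12\langle W,(E-K)W\rangle
  +\frac12\int_BE\,(1-\|S'\|^2)\,d\bp .
\end{equation}
The last term is nonnegative, and it vanishes exactly when $S'^2=1$. In
\cite{HLS,HLSp} such expansions are combined with Kato's inequality. We
shall control $E-K$ by means of \eqref{eq:g0}.

\section{The Dressed Electron for All Couplings\label{s:dress}}

Existence follows from monotonicity.

\begin{lemma}\label{lem:exist}
  Fix $\Lambda>0$.
  \begin{enumerate}
  \item[(a)] For all $\alpha,m_0>0$ there is a massive solution with
    $g_1\geq u$. It can be chosen so that $s_0$ is nondecreasing and $s_1$
    is nonincreasing in $m_0$.
  \item[(b)] Consider a sequence of solutions of Dirac form with
    $g_0\geq0$ and $g_1\geq u$, whose parameters $(\alpha,m_0)$ converge.
    Then a subsequence converges uniformly to a solution of the same kind
    for the limiting parameters.
  \end{enumerate}
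\end{lemma}
\begin{proof}
  (a) Given a measurable $\theta:(0,\Lambda]\to[0,\pi/2]$, define
  $g_0,g_1$ by the right sides of \eqref{eq:g0} and \eqref{eq:g1} with
  $s_0=\sin\theta$ and $s_1=\cos\theta$. Set
  $\Phi(\theta):=\arctan(g_0/g_1)$. The kernels are positive, so $\Phi$ is
  nondecreasing in $\theta$ and in $m_0$. The iterates $\Phi^n(\pi/2)$
  therefore decrease pointwise to a limit which is nondecreasing in $m_0$.
  By dominated convergence the limit is a fixed point. It gives a solution
  with $g_0\geq m_0$ and $g_1\geq u$.

  (b) By the compactness of $K$, a subsequence of the solutions converges
  uniformly. Since $E\geq u$, their signs converge for every $\bp\neq0$.
  We can pass to the limit in \eqref{eq:scf} by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:gsr}
  For every massive solution, with $m_0\geq0$, and every $f\in L^2(B)$,
  \begin{multline}\label{eq:gsr}
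    \langle f,(E-K)f\rangle=m_0\int_B\frac{|f|^2}{s_0}\,d\bp\\
    +\frac\alpha{8\pi^2}\int_B\int_B
    \frac{s_0(\bp)s_0(\bq)}{|\bp-\bq|^2}
    \left|\frac{f(\bp)}{s_0(\bp)}-\frac{f(\bq)}{s_0(\bq)}\right|^2
    d\bp\,d\bq .
  \end{multline}
\end{lemma}
\begin{proof}
  We expand the square. All terms are finite, since $s_0$ is bounded away
  from zero. The last line of \eqref{eq:gsr} then equals
  $\int_B|f|^2(Ks_0)/s_0-\langle f,Kf\rangle$. By \eqref{eq:g0},
  $(Ks_0)/s_0=E-m_0/s_0$.
\end{proof}

\begin{theorem}\label{th:main}
  Let $\alpha$, $\Lambda$, and $m_0$ be any positive numbers.
  \begin{enumerate}
  \item[(a)] Equation \eqref{eq:scf} has exactly one solution $A$ of Dirac
    form with $g_0\geq0$. It satisfies $g_1\geq u$ and inequality
    \eqref{eq:kato-new}.
  \item[(b)] $S=\sgn A$ is the unique minimizer of $\cT$. More precisely,
    $$
    \cT(S')-\cT(S)\geq\frac{m_0}2\int_B\|S'-S\|^2\,d\bp
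    \qquad\text{whenever }-1\leq S'\leq1 .
    $$
  \item[(c)] If $\alpha\leq2/\pi$, then \eqref{eq:scf} has no other
    solution, of any form.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A solution of Dirac form with $g_0\geq0$ has $g_0\geq m_0$ and is thus
  massive. Since $s_0\leq1$, Lemma \ref{lem:gsr} gives $E-K\geq m_0$,
  which is \eqref{eq:kato-new}. Applying this to the matrix elements of
  $W$ in \eqref{eq:expand} gives the inequality in (b). In particular, any
  two such solutions have the same $S$, and so they coincide by
  \eqref{eq:scf}. Together with Lemma \ref{lem:exist} this proves (a) and
  (b).

  For (c), let $A'$ be any solution. At a fixed $\bp$ write
  $A=E(P_+-P_-)$, and let $A'=\sum_je_j\Pi_j$ be the spectral
  decomposition. For every real function $F$,
  $$
  4\|F(A')-F(A)\|^2=\sum_{j,\pm}|F(e_j)-F(\pm E)|^2\,\tr\Pi_jP_\pm ,
  $$
  and the traces are nonnegative. Moreover,
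  $|\sgn e\mp1|\leq2|e\mp E|/E$ for all real $e$. Hence
  $\phi:=\|\sgn A'-S\|$ satisfies $E\phi\leq2\|A'-A\|\leq2K\phi$. By Kato's
  inequality,
  $\langle\phi,E\phi\rangle\leq\frac{\pi\alpha}2\langle\phi,|\bp|\phi\rangle$.
  Since $E>|\bp|$, we get $\phi=0$ and $A'=A$.
\end{proof}

Some bound on $\alpha$ is needed in (c). For large $\alpha$ the matrix
$D_0(\bp)+(K1)(\bp)$ is positive definite on $B$, and so it is a second
solution.

Inequality \eqref{eq:kato-new} also controls states that are not
translation invariant. Let $P_\pm$ be the spectral projectors of $A$. Let
$Q$ be a self-adjoint Hilbert-Schmidt operator on $\gH_\Lambda$ such that
$0\leq P_-+Q\leq1$ and $Q_{\pm\pm}:=P_\pm QP_\pm$ are of trace class. Its
density is $\rho_Q(\bx)=\tr_{\cz^4}Q(\bx,\bx)$. Write $D(\cdot,\cdot)$ for
the Coulomb scalar product, and let $\nu$ be an external charge density
with $D(\nu,\nu)<\infty$. The Hartree-Fock energy of $P_-+Q$ relative to
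the vacuum is \cite{HLS}
\begin{multline*}
  \mathcal E^\nu(Q):=\tr|A|(Q_{++}-Q_{--})-\alpha D(\rho_Q,\nu)
  +\frac\alpha2D(\rho_Q,\rho_Q)\\
  -\frac\alpha2\iint\frac{|Q(\bx,\by)|^2}{|\bx-\by|}\,d\bx\,d\by .
\end{multline*}

\begin{corollary}\label{cor:stab}
  For all $\alpha,\Lambda,m_0>0$ we have
  $\mathcal E^\nu(Q)\geq m_0\tr Q^2-\frac\alpha2D(\nu,\nu)$. In
  particular, $Q=0$ is the only minimizer of $\mathcal E^0$.
\end{corollary}
\begin{proof}
  The inequality $(P_-+Q)^2\leq P_-+Q$ says that $Q^2\leq Q_{++}-Q_{--}$.
  For almost every $\by$ the columns of $Q(\cdot,\by)$ lie in
  $\gH_\Lambda$. We apply \eqref{eq:kato-new}, translated by $\by$, to
  them and integrate over $\by$. This bounds the modulus of the exchange
  term by $\tr(|A|-m_0)Q^2$. Finally, $D(\rho_Q-\nu,\rho_Q-\nu)\geq0$.
\end{proof}

We turn to $m_0=0$. As noted in \cite{LS}, there is then the explicit
solution $A_*=E_*S_*$ with $S_*=\balpha\cdot\omega_\bp$ and
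$E_*(u)=u(1+aw(u/\Lambda))$. Here, by \eqref{eq:series},
\begin{equation}\label{eq:w}
  w(u):=\int_0^{1/u}k_1(t)\,\frac{dt}t
  =\frac43\log\frac1u+\frac{10}9-\sum_{n\geq1}\frac{\kappa_n}{2n}u^{2n},
\end{equation}
and $w(1)=\frac43\log2-\frac13$. On $L^2(B)$ we define
$$
L_\alpha:=E_*-K,\qquad \alpha_c:=\sup\{\alpha\,|\,L_\alpha\geq0\}.
$$
By scaling, $\alpha_c$ does not depend on $\Lambda$. The operator
$L_\alpha$ is affine in $\alpha$ and $L_0=|\bp|$. Thus $L_\alpha\geq0$ if
and only if $\alpha\leq\alpha_c$.

\begin{lemma}\label{lem:ac}
  $4.27<\alpha_c\leq3\pi/(4\log2-1)<5.32$.
\end{lemma}
\begin{proof}
  Let $\Lambda=1$. For $f=1/|\bp|$ we have
  $$
  \frac{\langle f,Kf\rangle}{4\pi a}
  =\int_0^1\!\!\int_0^1\log\left|\frac{u+v}{u-v}\right|du\,dv=2\log2 .
  $$
  An integration by parts gives
  $\int_0^1uw\,du=\frac12w(1)+\frac12\sum_{n\geq0}\frac{\kappa_n}{2n+2}
  =\frac23\log2+\frac13$. Hence
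  $\langle f,L_\alpha f\rangle=4\pi\left[\frac12-\frac a3(4\log2-1)\right]$,
  and the upper bound follows.

  For the lower bound we use the Schur test, $K\leq(K\phi)/\phi$, with
  $\phi=|\bp|^{-3/2}$. It gives $L_\alpha\geq u(1-aJ(u))$, where
  $J(u):=\int_0^{1/u}k_0(t)t^{-3/2}dt-w(u)$. By \eqref{eq:series},
  $$
  \int_0^{1/u}k_0(t)\,t^{-3/2}\,dt
  =2\pi-\sum_{n\geq0}\frac{4u^{2n+1/2}}{(2n+1)(4n+1)} .
  $$
  For $n\geq1$ we have $\frac{\kappa_n}{2n}\leq\frac4{(2n+1)(4n+1)}$, and
  $\sum_{n\geq1}\frac{\kappa_n}{2n}=\frac{10}9-w(1)<0.53$. Therefore
  $$
  J(u)\leq2\pi-\tfrac{10}9-\left(4\sqrt u-\tfrac43\log u\right)
  +0.53\,(1-\sqrt u)\,u^2 .
  $$
  The first bracket is smallest at $u=4/9$, where it exceeds $3.747$, and
  $(1-\sqrt u)u^2\leq4^4/5^5$. So $J\leq1.47$ and
  $\alpha_c\geq2\pi/1.47>4.27$.
\end{proof}

For later use we note that
\begin{equation}\label{eq:affine}
  L_\alpha=\frac\alpha{\alpha_c}L_{\alpha_c}
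  +\Bigl(1-\frac\alpha{\alpha_c}\Bigr)|\bp| .
\end{equation}

\begin{theorem}\label{th:massless}
  Let $m_0=0$.
  \begin{enumerate}
  \item[(a)] If $\alpha\leq\alpha_c$, there is no massive solution, and
    $S_*$ is the unique minimizer of $\cT$.
  \item[(b)] If $\alpha>\alpha_c$, there is exactly one massive solution,
    and it has $g_1\geq u$. With $\gamma_5:=-i\alpha_1\alpha_2\alpha_3$,
    the minimizers of $\cT$ are precisely
    \begin{equation}\label{eq:circle}
      s_1\,\balpha\cdot\omega_\bp+s_0\,\beta e^{i\varphi\gamma_5},
      \qquad0\leq\varphi<2\pi .
    \end{equation}
  \end{enumerate}
  As $m_0\downarrow0$, the solution of Theorem \ref{th:main} converges
  uniformly to $A_*$ in case (a), and to the massive solution in case (b).
\end{theorem}
\begin{proof}
  Suppose that a massive solution exists. By \eqref{eq:expand} and
  \eqref{eq:gsr}, its sign $S$ minimizes $\cT$. Moreover, $S'$ is a
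  minimizer if and only if $S'^2=1$ and $(S'-S)/s_0$ is constant. The
  second condition means that $S'=s_1\balpha\cdot\omega_\bp+s_0V$ with a
  constant Hermitian matrix $V$. Note that $s_1\not\equiv0$, by
  \eqref{eq:g1}. The even and odd parts in $\bp$ of $S'^2=1$ then say that
  $V^2=1$ and that $V$ anticommutes with $\alpha_1,\alpha_2,\alpha_3$. The
  Hermitian matrices with the latter property are the real combinations of
  $\beta$ and $i\beta\gamma_5$. So the minimizers are given by
  \eqref{eq:circle}.

  Only $\varphi=0$ corresponds to a massive solution, which is therefore
  unique. Furthermore, $S_*$ is not a minimizer. By \eqref{eq:expand},
  applied to $A_*$, the operator $L_\alpha$ cannot be nonnegative. Thus
  $\alpha>\alpha_c$.

  Next let $\alpha$ be arbitrary and $m_0\downarrow0$. By Lemma
  \ref{lem:exist}(b) and \eqref{eq:kato-new}, every sequence of the
  solutions of Theorem \ref{th:main} has a limit point, and every limit
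  point is a solution with $g_0\geq0$, $g_1\geq u$, and $E-K\geq0$. It is
  either massive or equal to $A_*$. The first alternative requires
  $\alpha>\alpha_c$, and the second requires $\alpha\leq\alpha_c$. This
  proves (b) and the convergence.

  Finally, let $\alpha\leq\alpha_c$. By \eqref{eq:expand}, $S_*$ is a
  minimizer. If $S_*+W$ is also one, then $\phi:=\|W\|$ satisfies
  $0\leq\langle\phi,L_\alpha\phi\rangle\leq\langle W,L_\alpha W\rangle\leq0$.
  Hence $E_*\phi=K\phi$. The left side tends to zero as $\bp\to0$, because
  $\phi\leq2$. The right side is bounded away from zero unless $\phi=0$.
\end{proof}

\section{Properties of the Dressed Operator\label{s:Z}}

From now on $A$ is the massive solution, so either $m_0>0$ or
$\alpha>\alpha_c$. We fix an arbitrary number $\bar\alpha$ and assume
$\alpha\leq\bar\alpha$. Unless stated otherwise, constants $C$ and those
implicit in $O(\cdot)$ depend only on $\bar\alpha$. Under integral signs,
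functions of $u$ are extended by zero beyond $\Lambda$.

We put $h:=g_1/u\geq1$ and $M:=g_0/h$. Then
$A=h\,(\balpha\cdot\bp+M\beta)$, $s_1=u(u^2+M^2)^{-1/2}$, and $us_0=Ms_1$.
The main contributions to $g_0$ and $h$ are the nonincreasing functions
$$
G(u):=m_0+2a\int_u^\Lambda s_0(v)\,dv,\qquad
H(u):=1+\frac43a\int_u^\Lambda s_1(v)\,\frac{dv}v .
$$
Indeed, \eqref{eq:g0} and \eqref{eq:g1} give
\begin{align}
  0\leq g_0(u)-G(u)&=a\int_0^\infty r_0(t)\,(Ms_1)(ut)\,\frac{dt}t,
  \label{eq:G}\\
  0\leq h(u)-H(u)&=a\int_0^\infty r_1(t)\,s_1(ut)\,\frac{dt}t\leq Ca .
  \label{eq:H}
\end{align}
Since $s_1\leq g_1/g_0\leq E_*/\min g_0$, the number $H(0)$ is finite, and
$h-H$ tends to zero with $u$. So $h$ and $M$ are continuous on
$[0,\Lambda]$. The renormalization constants of \cite{LS} are
\begin{equation}\label{eq:Zm}
  Z^{-1}:=h(0)=H(0),\qquad m:=M(0)=Zg_0(0)=ZG(0).
\end{equation}

We need one more inequality. Let $d(t):=\max\{t,1/t\}$. By
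\eqref{eq:series} we can choose $R\geq2$ large and $\eta\in(0,1)$ small,
depending only on $\bar\alpha$, such that
$\rho:=(k_0-R\cdot1_{(\eta,\infty)})_+$ satisfies
\begin{equation}\label{eq:rho}
  \frac{\bar\alpha}{2\pi}\int_0^\infty\rho(t)\,d(t)\,\frac{dt}t\leq\frac14 .
\end{equation}
Inserting $k_0\leq R\cdot1_{(\eta,\infty)}+\rho$ and $s_0(v)\leq g_0(v)/v$
into \eqref{eq:g0} we find
\begin{equation}\label{eq:harnack}
  g_0(v)\leq\frac R2G(\eta v)+a\int_0^\infty\rho(t)\,g_0(vt)\,\frac{dt}t .
\end{equation}
Taking the supremum over $v$ shows that
\begin{equation}\label{eq:supg}
  g_0\leq Rg_0(0)=Rm/Z .
\end{equation}

\begin{theorem}\label{th:Z}
  Every massive solution has $M>m_0$ on $[0,\Lambda]$, and in particular
  $m>m_0$. Moreover, uniformly in $\Lambda$ and $m_0$,
  \begin{gather}
    \left\|ZA(\bp)-(\balpha\cdot\bp+m\beta)\right\|
    \leq C\alpha Z\,|\bp|\log(2+|\bp|/m)\qquad(\bp\in B),\label{eq:op}\\
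    \left|Z^{-1}-1-\frac{2\alpha}{3\pi}\arsinh\frac\Lambda m\right|
    \leq C\alpha^2Z .\label{eq:Z}
  \end{gather}
\end{theorem}
The bound $M\geq m_0$ is known in the parameter ranges of \cite{LS} and
\cite{HLS}.
\begin{proof}
  Let $M$ attain its minimum, which is positive, at $u$. From $k_0>k_1$
  and $s_0=Ms_1/v$ we get $M(u)h(u)>m_0+M(u)(h(u)-1)$; at $u=0$ one uses
  the values of the kernels at infinity. Thus $M(u)>m_0$.

  Let $\ell(u):=\log(2+u/m)$. Since $s_0\leq1$,
  \begin{equation}\label{eq:lip}
    |g_0(u)-g_0(0)|\leq au\int_0^\infty|k_0(t)-2|\,dt=Cau .
  \end{equation}
  By \eqref{eq:H}, $Zh\leq1+CaZ\leq C$. Therefore
  $m\leq Zg_0(u)+CaZu\leq C(M(u)+u)$, and so
  \begin{equation}\label{eq:lowM}
    (u^2+M(u)^2)^{-1/2}\leq C/(u+m).
  \end{equation}
  Together with \eqref{eq:H} this gives
  \begin{equation}\label{eq:hh}
    |h(u)-h(0)|\leq\frac43a\int_0^us_1(v)\,\frac{dv}v+Ca\leq Ca\,\ell(u).
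  \end{equation}
  Now \eqref{eq:op} follows from \eqref{eq:lip} and \eqref{eq:hh}.

  Since $h\geq1$, \eqref{eq:hh} implies $h(0)/h\leq C\ell$, that is,
  $1/h\leq CZ\ell$. With \eqref{eq:supg} we obtain $M\leq Cm\ell$, and with
  \eqref{eq:lowM}, $s_0(v)\leq Cm\ell(v)/(v+m)$. Using \eqref{eq:G} and
  $\ell(ut)\leq\ell(u)+|\log t|$ we get
  $$
  |g_0(u)-g_0(0)|\leq2a\int_0^us_0(v)\,dv
  +a\int_0^\infty r_0(t)M(ut)\,\frac{dt}t\leq Cam\,\ell(u)^2 .
  $$
  As $g_0(0)=mh(0)$, it follows that
  $$
  |M-m|\leq\frac{|g_0-g_0(0)|+m|h-h(0)|}h\leq CaZm\,\ell^3 .
  $$
  By \eqref{eq:Zm} and \eqref{eq:lowM}, the left side of \eqref{eq:Z} is
  at most
  $$
  \frac43a\int_0^\Lambda
  \left|\frac1{\sqrt{v^2+M^2}}-\frac1{\sqrt{v^2+m^2}}\right|dv
  \leq Ca^2Z\int_0^\infty\frac{m\,\ell(v)^3}{(v+m)^2}\,dv .
  $$
  The last integral is a finite number independent of $m$.
\end{proof}

\begin{corollary}\label{cor:remove}
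  If $\alpha\leq\alpha_c$, then for all $\Lambda,m>0$ there is exactly one
  $m_0>0$ that produces the physical mass $m$. For $\Lambda\geq2m$ the
  corresponding solution satisfies, with a universal constant $C$,
  $$
  \left\|ZA(\bp)-(\balpha\cdot\bp+m\beta)\right\|
  \leq C\,|\bp|\,\frac{\log(2+|\bp|/m)}{\log(\Lambda/m)}
  \qquad(\bp\in B).
  $$
  If $\alpha>\alpha_c$, there is a $c(\alpha)>0$ such that
  $m\geq c(\alpha)\Lambda$ for all $m_0\geq0$.
\end{corollary}
\begin{proof}
  By Lemma \ref{lem:exist}(a) and \eqref{eq:Zm}, $m$ is strictly increasing
  in $m_0>0$. By Lemma \ref{lem:exist}(b) and uniqueness, the solution is
  continuous in $m_0$ in the uniform norm. Then $m$ is continuous too, by
  dominated convergence and $s_1\leq E_*/\min g_0$.

  If $\alpha>\alpha_c$, the continuity extends to $m_0=0$ by Theorem
  \ref{th:massless}. The value of $m$ there is $c(\alpha)\Lambda$, by
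  scaling. If $\alpha\leq\alpha_c$, then $m\leq g_0(0)\to0$ as
  $m_0\downarrow0$. Since $m>m_0$, every positive value is attained.

  Finally, \eqref{eq:Z} gives $\log(\Lambda/m)\leq C(1+1/(\alpha Z))$.
  Since $\alpha Z\leq\alpha_c$, this means
  $\alpha Z\leq C/\log(\Lambda/m)$, which we insert into \eqref{eq:op}.
\end{proof}

\section{Determination of the Bare Mass\label{s:mass}}

In the two lemmas and in all proofs of this section we scale to
$\Lambda=1$. We put
$$
\lambda:=mZ^{1/2}=G(0)H(0)^{-3/2}.
$$
The definitions of $G$ and $H$ give $G'=\frac32MH'$. If $M$ were equal to
$G/H$, then $GH^{-3/2}$ would be constant. The next lemma shows that this
is nearly so wherever the effective coupling $a/H$ is small.

\begin{lemma}\label{lem:run}
  Let $\delta:=\eta/(4R)$. If $0<u\leq1$ and $a/H(u)\leq\delta$, then
  \begin{gather}
    g_0(v)\leq R\,G(u)\,d(v/u)\qquad(0<v\leq1),\label{eq:N}\\
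    G(u)=\lambda H(u)^{3/2}e^{O(a/H(u))},\qquad
    M(u)=\lambda H(u)^{1/2}e^{O(a/H(u))}.\label{eq:run}
  \end{gather}
\end{lemma}
\begin{proof}
  Let $N:=\sup_vg_0(v)/d(v/u)$, which is finite. For $y\leq u$ we have
  $$
  s_0(y)\leq\frac{g_0(y)}{yH(y)}\leq\frac{Nu}{y^2H(u)} .
  $$
  Integration gives $G(v)\leq G(u)+2\delta N\,d(v/u)$ for $v\leq u$. For
  $v\geq u$ this inequality holds by monotonicity. We insert it into
  \eqref{eq:harnack} and use \eqref{eq:rho} and $d(st)\leq d(s)d(t)$. The
  result is
  $$
  N\leq\frac R2G(u)+\frac{R\delta}\eta N+\frac14N=\frac R2G(u)+\frac12N .
  $$
  This proves \eqref{eq:N}. In particular $G(u)>0$.

  Since $H\geq1$ and $s_1\leq1$, we have
  $H(u)\leq H(ut)(1+\frac43a|\log t|)$ whenever $ut\leq1$. With
  \eqref{eq:N} we obtain
  $$
  M(ut)\leq\frac{g_0(ut)}{H(ut)}\leq C\,\frac{G(u)}{H(u)}\,d(t)\,(1+|\log t|).
  $$
  The right side is integrable against $r_0(t)\,dt/t$. So \eqref{eq:G}
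  gives $1\leq g_0/G\leq1+Ca/H$ at $u$. By \eqref{eq:H} the same bounds
  hold for $h/H$. Hence $MH/G=e^{O(a/H)}$ at $u$.

  The hypothesis of the lemma also holds at all smaller arguments. On
  $(0,u]$ we therefore have
  $$
  \left|\bigl(\log(GH^{-3/2})\bigr)'\right|
  =\frac32\,\frac{|H'|}H\left|\frac{MH}G-1\right|\leq Ca\,\frac{|H'|}{H^2}.
  $$
  Integrating from $0$ to $u$ gives the first formula in \eqref{eq:run}.
  The second follows from it and $MH/G=e^{O(a/H)}$.
\end{proof}

Near the cutoff $a/H$ need not be small. There the solution is governed by
the linear operator $L_\alpha$.

\begin{lemma}\label{lem:limit}
  Consider a sequence of massive solutions along which $m_0\to0$ and
  $\alpha\to\alpha_\infty\in(0,\alpha_c]$. Let $b:=2\alpha_\infty/(3\pi)$
  and $H_*(u):=1+b\log(1/u)$. Then $m\to0$, and eventually
  \begin{equation}\label{eq:Mall}
    |M/\lambda-H^{1/2}|\leq CH^{-1/2}\qquad\text{on }(0,1].
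  \end{equation}
  Along a subsequence, $m_0/\lambda\to\mu\in[0,\infty)$ and
  $s_0/\lambda\to\psi$ weakly in $L^2(B)$, where $\psi\geq0$ is radial and
  \begin{equation}\label{eq:psi}
    L_{\alpha_\infty}\psi=\mu,\qquad
    |u\psi(u)-H_*(u)^{1/2}|\leq CH_*(u)^{-1/2}.
  \end{equation}
  Here $C$ may depend on $\alpha_\infty$.
\end{lemma}
\begin{proof}
  By Lemma \ref{lem:exist}(b) and Theorem \ref{th:massless}(a), the
  solutions converge uniformly to the solution $A_*$ with coupling
  $\alpha_\infty$. Thus $m\leq g_0(0)\to0$. Also $s_1\to1$ and $H\to H_*$
  locally uniformly on $(0,1]$.

  Fix $u_0$ with $\alpha_\infty/(2\pi H_*(u_0))<\delta$. Eventually Lemma
  \ref{lem:run} applies on $(0,u_0]$ and gives \eqref{eq:Mall} there. It
  also gives $m_0\leq G(u_0)\leq C\lambda$. On $[u_0,1]$ we have
  $1\leq H\leq C$ and, by \eqref{eq:N},
  $M\leq g_0\leq RG(u_0)/u_0\leq C\lambda$. So \eqref{eq:Mall} holds
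  there as well.

  Now $us_0/\lambda=s_1M/\lambda\leq C(1+\log(1/u))^{1/2}$. Hence
  $s_0/\lambda$ is bounded in $L^2(B)$, and we can extract the subsequence.
  We pass to the limit in $(E-K)(s_0/\lambda)=m_0/\lambda$ and in
  $|us_0/\lambda-s_1H^{1/2}|\leq CH^{-1/2}$. This yields \eqref{eq:psi},
  after a change of $\psi$ on a null set.
\end{proof}

Below, $f\sim g$ means that $f/g\to1$.

\begin{theorem}\label{th:mass}
  Let $X:=\log(\Lambda/m)$.
  \begin{enumerate}
  \item[(a)] As $\alpha\to0$, $m=m_0Z^{-1/2}(1+O(\alpha))$ uniformly in
    $\Lambda,m_0>0$.
  \item[(b)] For each $\alpha<\alpha_c$ there is a number
    $\mu(\alpha)\in(0,\infty)$ such that, as $m_0/\Lambda\to0$,
    $$
    m_0\sim\mu(\alpha)\,mZ^{1/2}
    \sim\mu(\alpha)\,m\Bigl(\frac{2\alpha}{3\pi}X\Bigr)^{-1/2}.
    $$
  \item[(c)] There are constants $c_1,c_2>0$ such that, as
    $\alpha\to\alpha_c$ and $m_0/\Lambda\to0$, the massive solutions
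    satisfy
    \begin{equation}\label{eq:state}
      m_0=(c_1+o(1))\,(\alpha_c-\alpha)\,mX^{-1/2}
      +(c_2+o(1))\,m^3\Lambda^{-2}X^{5/2}.
    \end{equation}
    In particular, $m_0\sim c_2m^3\Lambda^{-2}X^{5/2}$ at
    $\alpha=\alpha_c$. For $m_0=0$ and $\alpha\downarrow\alpha_c$,
    \begin{equation}\label{eq:crit}
      m\sim\Bigl(\frac{8c_1}{c_2}\Bigr)^{1/2}\Lambda\,
      \frac{(\alpha-\alpha_c)^{1/2}}{|\log(\alpha-\alpha_c)|^{3/2}} .
    \end{equation}
  \end{enumerate}
\end{theorem}
Since $m_0<m$, parts (b) and (c) cover the limit $\Lambda\to\infty$ at fixed
$m$.
\begin{proof}
  (a) Take $\bar\alpha=1$. For $a\leq\delta$ we may use \eqref{eq:run} at
  $u=1$, where $G=m_0$ and $H=1$.

  (b) By \eqref{eq:affine}, $L_\alpha$ is injective. In Lemma
  \ref{lem:limit} we have $\psi\neq0$, and hence $\mu>0$. If $(\psi,\mu)$
  and $(\psi',\mu')$ are two limit points, injectivity gives
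  $\psi/\mu=\psi'/\mu'$. The behavior \eqref{eq:psi} as $u\to0$ forces
  $\mu=\mu'$. So $m_0/\lambda$ converges to a positive limit. The second
  relation follows from \eqref{eq:Z}.

  (c) We first apply Lemma \ref{lem:limit} with $m_0=0$ and
  $\alpha\downarrow\alpha_c$. It yields a function $\psi_c\geq0$ that obeys
  \eqref{eq:psi} with $\mu=0$. It is strictly positive, because
  $E_*\psi_c=K\psi_c$.

  The kernel of $L_{\alpha_c}$ is spanned by $\psi_c$. Indeed, for a real
  $f$ in this kernel, $L_{\alpha_c}\geq0$ gives
  $\langle|f|,K|f|\rangle\leq\langle f,Kf\rangle$. So $f$ has one sign, and
  it cannot be orthogonal to $\psi_c$ unless it vanishes.

  Now take any sequence with $\alpha\to\alpha_c$ and $m_0\to0$. Each limit
  point $(\psi,\mu)$ satisfies
  $\mu\int_B\psi_c=\langle\psi_c,L_{\alpha_c}\psi\rangle=0$. Thus $\mu=0$,
  and $\psi$ is a multiple of $\psi_c$. By \eqref{eq:psi}, $\psi=\psi_c$.
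  Hence $s_0/\lambda\to\psi_c$ weakly along the whole sequence.

  Since $(E-g_1)s_0=g_0(1-s_1)$, equation \eqref{eq:g0} can be written as
  $$
  m_0=L_\alpha s_0+g_0(1-s_1)-(E_*-g_1)s_0 ,
  $$
  with $E_*$ taken at coupling $\alpha$. We take the scalar product with
  $\psi_c$ and use \eqref{eq:affine}:
  \begin{equation}\label{eq:test}
    m_0\int_B\psi_c=\Bigl(1-\frac\alpha{\alpha_c}\Bigr)\lambda
    \Bigl(\int_B|\bp|\psi_c^2+o(1)\Bigr)+I_1-I_2 .
  \end{equation}
  Here, with $h_*:=E_*/u$,
  \begin{align*}
    I_1&:=4\pi\int_0^1(u\psi_c)\,g_0\,u^2(1-s_1)\,\frac{du}u,\\
    I_2&:=4\pi\int_0^1(u\psi_c)\,Ms_1\,u^2(h_*-h)\,\frac{du}u .
  \end{align*}

  Let $b=2\alpha_c/(3\pi)$. By \eqref{eq:Z}, $Z^{-1}\sim bX$ and
  $\lambda\sim m(bX)^{-1/2}$. From \eqref{eq:Mall} and $H\leq Z^{-1}$ we
  get $M\leq Cm$. From \eqref{eq:supg} we get $g_0\leq CmX$. Consequently
  $1-s_1\leq M^2/(2u^2)\leq Cm^2/u^2$, and
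  $$
  0\leq h_*(u)-h(u)=a\int_0^{1/u}k_1(t)\bigl(1-s_1(ut)\bigr)\frac{dt}t
  \leq C\,\frac{m^2}{u^2}\int_0^\infty\frac{k_1(t)}{t^3}\,dt .
  $$
  The last integral is finite by \eqref{eq:series}.

  On $(0,m)$ we use instead $1-s_1\leq1$ and $h_*-h\leq CH_*$, together with
  $u\psi_c\leq CH_*^{1/2}$. This region contributes $O(m^3X^{3/2})$ to both
  $I_1$ and $I_2$. The region $(m,1)$ has measure $X$ with respect to
  $du/u$, and $u\psi_c\leq CX^{1/2}$ on it. Therefore
  $I_2=O(m^3X^{3/2})$.

  In the remaining part of $I_1$ we substitute $u=m^\xi$ with $0<\xi<1$, so
  that $du/u$ becomes $X\,d\xi$. The integrand $(u\psi_c)g_0u^2(1-s_1)$ is
  bounded by $Cm^3X^{3/2}$. For fixed $\xi$ we have $m/u\to0$, and so
  $s_1\to1$ uniformly on $[u,1]$. Thus $h(u)\sim H(u)\sim b\xi X$. By
  \eqref{eq:Mall} and \eqref{eq:psi},
  $$
  M(u)\sim m\xi^{1/2},\qquad u\psi_c(u)\sim(b\xi X)^{1/2},\qquad
  u^2(1-s_1(u))\sim\tfrac12m^2\xi .
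  $$
  Since $g_0=hM$, the integrand is asymptotic to
  $\frac12(bX)^{3/2}m^3\xi^3$. Dominated convergence gives
  $I_1\sim\frac\pi2b^{3/2}m^3X^{5/2}$.

  Equation \eqref{eq:test} now becomes \eqref{eq:state} with
  $$
  c_1=\frac{\int_B|\bp|\psi_c^2}{\alpha_c\,b^{1/2}\int_B\psi_c},\qquad
  c_2=\frac{\pi b^{3/2}}{2\int_B\psi_c}.
  $$
  For $m_0=0$ it says that $m^2X^3\sim(c_1/c_2)(\alpha-\alpha_c)$. Taking
  logarithms we find $2X\sim|\log(\alpha-\alpha_c)|$, and \eqref{eq:crit}
  follows.
\end{proof}

\section{Interpretation and Limitations\label{s:interpret}}

For positive bare mass, the normal ordering proposed in \cite{LS} is well
defined at every coupling and cutoff, and its vacuum is always stable in
Hartree-Fock theory. The instability above $\alpha=4/\pi$ thus belongs to
the undressed vacuum. The attraction between electrons and positrons that
causes it also generates their self-energy. By \eqref{eq:kato-new}, the
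dressed energy of a pair always pays for this attraction, with $2m_0$ to
spare.

Strong coupling shows itself in a different way. Above $\alpha_c$ the
vacuum remains stable by generating a mass of the order of the cutoff. No
choice of $m_0\geq0$ then keeps $m$ bounded as $\Lambda\to\infty$. By
\eqref{eq:crit} this mass sets in continuously, as a square root with a
logarithmic correction. The number $\alpha_c$ refers to the sharp cutoff,
and we expect it to change with the regularization.

Below $\alpha_c$ the two renormalizations behave differently. By
\eqref{eq:Z}, the first order formula for $Z^{-1}$, written in terms of the
physical mass, becomes exact as $\Lambda/m\to\infty$. The first order
formula $m/m_0\approx1+\frac\alpha{3\pi}\log(\Lambda/m)$ does not, for the
true growth is like $(\log(\Lambda/m))^{1/2}$. This is the exponent that a
formal summation of leading logarithms suggests. Theorem \ref{th:mass}
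shows that it is correct for all $\alpha<\alpha_c$ and fails at $\alpha_c$.

One of the interpretations offered in \cite{LS} takes the factor $Z^{-1}$
out of the whole Hamiltonian, which replaces $\alpha$ by $\alpha Z$. In this
picture the one-particle operator converges to the free Dirac operator of
mass $m$. The coupling $\alpha Z\sim3\pi/(2\log(\Lambda/m))$ tends to zero,
at a rate that does not depend on $\alpha\leq\alpha_c$.

Our results concern the quadratic part of the Hamiltonian and Hartree-Fock
states. They do not describe the true ground state of the quartic
Hamiltonian, and photons are not included. We have also not determined the
largest coupling for which Theorem \ref{th:main}(c) holds.

\end{document}
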